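\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Provably efficient lossy compression of correlated sources with random gates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct lossy compressors in which each reconstructed letter is the
output of a gate reading at most $K$ compressed bits. The truth tables are
random and the wiring is hierarchical. We prove that the distance to Shannon's
bound decreases exponentially with $K$, and that a decimation algorithm
encodes with $2^{O(K)}$ operations per letter. This holds for every memoryless
source on a finite alphabet. It also holds for Markov and hidden Markov
sources with positive transitions below a critical distortion, which for the
symmetric binary chain is Gray's threshold. For these sources no choice of
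gates converges faster than exponentially.
\end{abstract}

\maketitle

\emph{Introduction.} A constraint satisfaction problem (CSP) may have
excellent solutions that no known algorithm can reach in reasonable time. This
situation is familiar from spin glasses and random satisfiability. It is
especially troublesome when a sparse CSP serves as a source code: with more
variables per constraint the ground state moves closer to the limit set by
information theory, but it also appears harder to find.

In lossy compression a message $x_1,\dots,x_M$, drawn from a stationary source
on a finite alphabet, is represented by bits $y_1,\dots,y_N$. From these a
decoder produces letters $z_1,\dots,z_M$ in a second finite alphabet. The rate
is $R=N/M$ and the distortion is $\E\sum_a d(x_a,z_a)/M$, with $0\le d\le1$.
The least rate compatible with a distortion $D$ is Shannon's function
$R(D)$~\cite{shannon}. In a \emph{$K$-gate code}, each $z_a$ is a function of
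a fixed set of at most $K$ compressed bits. We say that a code has \emph{gap}
$\epsilon$ if its rate is at most $R(D)+\epsilon$ and its distortion at most
$D+\epsilon$. Logarithms are in base 2, and $H_2$ is the binary entropy.

Building on Ref.~\cite{my}, Ciliberti, M\'ezard and Zecchina proposed gates
with random truth tables on a random graph~\cite{cmz}. For the unbiased binary
source, their cavity computation indicates a rapid approach to $R(D)$ as $K$
grows, exponential in the case of parity checks. Their simulations at $K=6$
indicate that survey inspired decimation comes near the ground state in a time
of order $2^KN\log N$. These statements are not theorems, and correlated
sources and larger alphabets were left open.

Part of this picture has since been proved. With an optimal encoder, both
linear~\cite{wmm} and non-linear~\cite{gv} sparse codes approach $R(D)$. The
result closest to ours is due to Mazumdar, Chandar and Wornell~\cite{mcw}: for
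a wide class of memoryless sources, $K=O(\log1/\epsilon)$ suffices for a gap
$\epsilon$, and this order is optimal. These theorems concern the existence of
good codewords rather than the cost of finding them. Polar codes do have a
provably fast encoder~\cite{arikan,ku}, and polarization extends to processes
with memory~\cite{st}, but their gates have a size which is a power of the
block length. For the sparser variants studied in channel coding, the proven
gaps decrease as a power of the gate size~\cite{pmp}. Coding blocks of length
$K$ separately gives a gap $O(\log K/K)$~\cite{mhmp}. Trellis searches handle
sources with memory~\cite{jmw}, without an exponential guarantee. For spatially
coupled parity checks, the success of decimation rests on numerical and cavity
evidence~\cite{amv}.

We prove here that random gates, suitably wired, combine a gap $2^{-cK}$ with
an encoding time $2^{O(K)}$ per letter, for arbitrary finite alphabets and for
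a class of correlated sources. We have found no published proof of this
combination, and no published proof of exponential convergence for a
correlated source with any encoder.

\emph{The general idea.} We describe the source together with the
reconstruction that we aim at. A \emph{regular pair} is a stationary process
with law
\begin{equation}
P(x_1,z_1,\dots,x_m,z_m)=\pi\,T(x_1,z_1)\cdots T(x_m,z_m)\,\one .
\label{eq:pair}
\end{equation}
Here each $T(x,z)$ is a square matrix which is either zero or has positive
entries. The sum of these matrices is stochastic with stationary vector $\pi$,
and $\one$ is the column of ones. The matrix indices are hidden states, and the
$x$-marginal is the source. The pair has distortion $D=\E\,d(x_1,z_1)$ and
information rate $\rho=\lim_m I(x_1\dots x_m;z_1\dots z_m)/m$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every regular pair with
$\rho>0$ there are constants $c,B>0$ with the following property. For all
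$K\ge B$ and $M\ge2^{BK}$ there is a $K$-gate code with rate at most
$\rho+2^{-cK}$ and distortion at most $D+2^{-cK}$, whose encoder uses at most
$2^{BK}M$ operations.}

\medskip\noindent As is usual for message passing, we count arithmetic
operations on real numbers and random draws. The tables and the wiring are
fixed in advance. They repeat with a period $2^{O(K)}$, so their description
has size $2^{O(K)}$.

\medskip\noindent\textbf{Theorem 2.} \emph{In each of the following cases
there is a regular pair with distortion $D$ and $\rho=R(D)>0$, so that
Theorem~1 gives a gap $2^{-cK}$.}

\emph{(i) The source is memoryless, $d$ is arbitrary, $D$ exceeds the least
possible distortion, and $R(D)>0$.}

\emph{(ii) The source has at least two letters and law
$\pi T(x_1)\cdots T(x_m)\one$, all entries of all $T(x)$ being positive. This
includes every Markov chain with positive transition probabilities. The two
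alphabets coincide, $d(x,z)=0$ exactly when $x=z$, and $0<D<D_c$, where
$D_c>0$ depends on the source and on $d$.}

\emph{(iii) The source is the symmetric binary Markov chain with flip
probability $0<q<1/2$, $d$ is the Hamming distortion, and}
\begin{equation}
0<D<\frac12\left(1-\frac{\sqrt{1-2q}}{1-q}\right).
\label{eq:gray}
\end{equation}
\emph{In these cases there is also a constant $B'$ such that no $K$-gate code,
whatever its gates and encoder, has a gap smaller than $2^{-B'K}$.}

\medskip\noindent The upper limit in (\ref{eq:gray}) is Gray's threshold,
below which $R(D)=H_2(q)-H_2(D)$~\cite{gray}.

The mechanism is as follows. We group $\ell$ gates with common inputs into a
\emph{node}, where $\ell$ is proportional to $K$. If the input entropy of a
random node exceeds $\rho\ell$ by a fixed fraction, the node can represent all
but an exponentially rare set of source blocks, and it can be encoded by
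enumeration. The price is a surplus of order $\ell$ bits, since many inputs are
equally good. The node therefore lends some of its bits to other nodes. These
choose the values of the borrowed bits, and so need fewer bits of their own.
They have a surplus in turn, but they are only half as numerous. Iterating
makes the unused surplus exponentially small.

Several ingredients are borrowed. Recovering the entropy of an encoder's
choices is the principle of bits-back coding~\cite{hvc}, and passing a residue
up a hierarchy is used in succinct data structures~\cite{patrascu}. Regrouping
independent copies and fixing bits in succession comes from polar
codes~\cite{arikan}, including those with large random kernels~\cite{gry}. The
comparison with a planted model follows Refs.~\cite{ku,scp}, and our covering
estimate is a form of the soft covering lemma~\cite{cuff}. Our contribution is
a wiring which implements these ideas with gates of logarithmic size, and its
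extension to sources with memory.

We first treat independent samples. Let $(C,Z,X)$ be finite random variables:
a context known to the decoder, a block to be produced, and the data seen by
the encoder. Put
\[
L(z)=\frac{P(X|C,z)}{P(X|C)},\qquad \iota=\log L(Z),
\]
and $I=\E\iota=I(Z;X|C)$. Assume that, for constants $\rho,A>0$ and all
$u\ge0$,
\begin{equation}
|I-\rho\ell|\le A,\qquad \Pr(|\iota-I|>u)\le Ae^{-u^2/(A\ell)} .
\label{eq:hyp}
\end{equation}
Let $t$ be the largest power of two not exceeding $\rho\ell/2$. Each node $g$
receives an independent sample $(C_g,X_g)$ and a table $f_g$, with one entry
for each value of its input bits. Given the samples, all entries are
independent, and those of $f_g$ have law $P(Z|C_g)$. The output $Z_g$ is the
entry selected by the input.

\medskip\noindent\textbf{Proposition.} \emph{There are $\alpha,c_1>0$,
depending only on $\rho$ and $A$, such that the following holds for all large
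$\ell$, with $\delta=2^{-c_1\ell}$. Let $n_0\ge t$ be a power of two. One can
wire $n\le2n_0$ nodes to $N$ bits, each node reading at most $2\rho\ell$ of
them, with}
\begin{equation}
N/n\le I+H_2(\delta)+2\rho\ell\left[\delta+(t/n_0)^\alpha\right].
\label{eq:rate}
\end{equation}
\emph{The algorithm below chooses the bits so that the law of
$(C_g,Z_g,X_g)_{g\le n}$ is within total variation distance $n\delta$ of $n$
independent copies of $(C,Z,X)$. The number $n\ge n_0$ depends only on
$\rho,A,\ell,n_0$.}

\medskip
\emph{Message passing.} Each bit is owned by one node. A node reads its own
bits and may lend the first $2w$ of them, where $w=t/4$. These $2w$ positions
are cut into \emph{chunks}, which are short near $w$ and long far from it.
Positions $w$ and $w+1$ are chunks by themselves. For $a=1,2,4,\dots,w/2$, the
two \emph{shells} $(w-2a,w-a]$ and $(w+a,w+2a]$ are cut into chunks of length
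\begin{equation}
\tau=\max(1,\beta a^2/t).
\label{eq:chunk}
\end{equation}
The constant $\beta\le1$ is a small power of two, fixed below. For a chunk
$\gamma$ of length $\tau$ we set $b_\gamma=t/\tau$.

The nodes are divided into \emph{classes}, which form a tree. The root class
has $n_0$ nodes, and they borrow nothing. A class $\sigma$ with $n_\sigma<t$
nodes is \emph{terminal} and lends nothing. Any other class has one child class
$\sigma\gamma$ for each chunk $\gamma$. To build it, we split $\sigma$ into
groups of $b_\gamma$ nodes and create one new node per group. The new node
reads chunk $\gamma$ of each member of its group, so it borrows $t$ bits in
all. Thus $n_{\sigma\gamma}=n_\sigma/b_\gamma$, and the division is exact
because all sizes are powers of two. Each node of $\sigma$ owns $k_\sigma\ge2w$
bits, a number specified in (\ref{eq:k}).

Since $\sum_\gamma1/b_\gamma=2w/t=1/2$, there are $n\le2n_0$ nodes in total.
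Few of them are terminal. Indeed, a shell contributes $(a/t)b_\gamma^\alpha$ to
$\sum_\gamma b_\gamma^{\alpha-1}$, and $b_\gamma\le t^2/(\beta a^2)$, so
\[
\sum_\gamma b_\gamma^{\alpha-1}\le
2\beta^{-\alpha}\sum_{i\ge3}2^{-i(1-2\alpha)}+2t^{\alpha-1}.
\]
The first term tends to $1/2$ as $\alpha\to0$. We fix $\alpha>0$, depending on
$\beta$, so that the right side is at most 1 for large $t$. Then
$\sum_\gamma n_{\sigma\gamma}^{1-\alpha}\le n_\sigma^{1-\alpha}$, and therefore
\begin{equation}
\sum_{\sigma\ \rm terminal}n_\sigma\le
t^\alpha\!\!\sum_{\sigma\ \rm terminal}\!\!n_\sigma^{1-\alpha}
\le n_0\,(t/n_0)^\alpha .
\label{eq:terminal}
\end{equation}

The encoder is the recursive procedure $\mathrm{Decimate}(\sigma)$, started at
the root. When it is called, each node $g$ of $\sigma$ has received one
\emph{message} for each chunk it borrows, namely a probability law for that
chunk. Let $\nu_g$ be the product of these laws and of the uniform law on the
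own bits of $g$. Write $L_g(v)$ for $L(f_g(v))$, evaluated at $(C_g,X_g)$.

(1) Each node $g$ of $\sigma$ computes the law
$\mu_g(v)\propto\nu_g(v)L_g(v)$ on its inputs.

(2) If $\sigma$ is not terminal, take the chunks $\gamma$ from left to right.
Each $g$ sends to the borrower of $\gamma$ the law of $\gamma$ under $\mu_g$,
conditioned on its earlier chunks. Then call $\mathrm{Decimate}(\sigma\gamma)$,
which fixes these chunks.

(3) Each $g$ draws its remaining inputs, own and borrowed, from $\mu_g$
conditioned on those already fixed.

Arbitrary choices are made if a normalization vanishes. Apart from evaluating
$L_g$, the cost is $O(\ell\,2^{2\rho\ell})$ per node.

To analyze the encoder we use a \emph{planted model}. In it the bits $y$ are
uniform and independent of the contexts and tables, $Z_g$ is the selected
entry, and the $X_g$ are drawn independently from $P(X|C_g,Z_g)$. Since every
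entry has law $P(Z|C_g)$, the triples $(C_g,Z_g,X_g)$ are then exactly
independent copies of $(C,Z,X)$. We call $O_g=(C_g,f_g,X_g)$ the observation of
$g$.

We may think of $O_g$ as being generated only when step (1) reaches $g$. In the
\emph{modified run}, $X_g$ is drawn at that moment with density
$\sum_v\nu_g(v)L_g(v)$ with respect to $P(X|C_g)$. In the real run this density
is 1.

We claim that the modified run samples the planted model exactly. More
generally, consider the subsystem formed by a class $\sigma$ and its
descendants, and give the chunks borrowed by $\sigma$ arbitrary independent
laws. We show, by induction from the terminal classes, that the modified
$\mathrm{Decimate}(\sigma)$ with these laws as messages samples the planted
model of the subsystem. The nodes of $\sigma$ have disjoint inputs. Hence step
(1) draws their observations from the correct marginal, and given these
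observations their inputs are independent with laws $\mu_g$. The subsystem of
$\sigma\gamma$ meets the rest only through the chunks $\gamma$. Given the
observations of $\sigma$ and the subsystems already treated, these chunks are
independent, and their laws are the messages of step (2). The induction
hypothesis thus applies to each call. Finally, step (3) draws the remaining
bits from their conditional law. This proves the claim.

The messages are functions of $y$ and the observations, so they are also
defined in the planted model. There they have two properties. First, by the
claim, the input of $g$ has law $\nu_g$ given the messages that $g$ receives.
Second, a chunk and its message depend only on the \emph{ancestry} of the
lender: the lender itself, its own lenders, and so on. Distinct nodes of a
class have disjoint ancestries of the same shape. The pairs (chunk, message)
received by a node are therefore independent and identically distributed.

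\emph{Non-linear nodes.} We now use the randomness of the tables. We work in
the planted model and drop the index $g$. Let $v^*$ be the input of a node of
class $\sigma$ which borrows $b$ chunks, with $b=0$ at the root. The
\emph{surprise} $s$ of a chunk is minus the logarithm of the probability that
its message gives to its actual value. The \emph{surplus} of the node is
\[
S=-\log[\nu(v^*)L(v^*)]=k_\sigma+\sum_{i=1}^b s_i-\iota .
\]
The law of $s$ involves only the ancestors of $\sigma$, so we can define
recursively
\begin{equation}
k_\sigma=\lceil w+I-b\,\E s\rceil .
\label{eq:k}
\end{equation}
Then $w\le\E S<w+1$. Since $\E s$ is a conditional entropy, $0\le b\,\E s\le t$.
For large $\ell$ it follows that $k_\sigma\ge2w$ and
$k_\sigma+t\le2\rho\ell$, as required.

We prove, by induction from the root, that every borrowed chunk of length
$\tau$ satisfies
\begin{equation}
\Pr(|s-s_0|>u)\le2^{1-u/2}\quad\text{for all }u\ge0,
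\label{eq:tail}
\end{equation}
with a constant $s_0\in\{0,\tau\}$. Suppose that this holds for the chunks
borrowed by $\sigma$; at the root there is nothing to assume. By Bernstein's
inequality~\cite{vershynin}, a sum of at most $t$ independent variables with
such tails deviates from its mean by more than $u\le t$ with probability at
most $2e^{-c'u^2/t}$, where $c'>0$ is absolute. Together with (\ref{eq:hyp}),
this gives for $0<a\le t$
\begin{equation}
\phi(a)\equiv2^{-a/4}+\Pr\!\left(|S-w|>\tfrac a2\right)
\le A_1e^{-a^2/(A_1t)} .
\label{eq:phi}
\end{equation}
The constant $A_1$ depends on $\rho$ and $A$, but not on $\beta$ or $\sigma$.

For $0\le j\le2w$, let $U_j$ be the set of inputs whose first $j$ own bits
agree with those of $v^*$, and put
\[
\Lambda_j=\sum_{v\in U_j}2^j\nu(v)L(v).
\]
Given the messages, $C$, the table and these $j$ bits, $\Lambda_j$ is the
density of $X$ with respect to $P(X|C)$. The term of $v^*$ equals $2^{j-S}$.

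We first show that the bits before position $w$ are nearly free. Let
$j\le w-a$. Denote by $\E_0$ the expectation when $X$ is instead drawn from
$P(X|C)$, independently of everything else. Under $\E_0$, given $X$, $C$, the
messages and the $j$ bits, the terms of $\Lambda_j$ are independent and their
means add up to 1. Call a term small if it is at most $2^{-a/2}$. The sum of
the small terms has conditional mean at most 1 and conditional variance at most
$2^{-a/2}$. The $\E_0$-mean of the sum of the other terms is the planted
probability that the term of $v^*$ is not small, which is $\Pr(S<j+a/2)$. Hence
\begin{equation}
\E_0(\Lambda_j-1)_+\le\phi(a)\qquad(j\le w-a).
\label{eq:cover}
\end{equation}
The left side is the total variation distance between the two models, and it
also equals $\E_0(1-\Lambda_j)_+$. We have $\Lambda\le2(\Lambda-1)$ for
$\Lambda>2$, and $\Lambda\le1-\Lambda$ for $\Lambda<1/2$. The planted
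probability of $\Lambda_j\notin[1/2,2]$ is therefore at most $3\phi(a)$.

Next we show that the bits after position $w$ are nearly determined. Let
$j\ge w+a$. Given $v^*$, the messages, $C$, $f(v^*)$ and $X$, the other entries
of the table still have law $P(Z|C)$. Their terms in $\Lambda_j$ thus have
total mean at most 1. By Markov's inequality their sum is below $2^{a/2}$,
except with probability $2^{-a/2}$. The term of $v^*$ is at least $2^{a/2}$
unless $S>w+a/2$. Hence
\begin{equation}
\Pr\!\left[\mu(v^*|U_j)\le\tfrac12\right]\le\phi(a)\qquad(j\ge w+a).
\label{eq:det}
\end{equation}

Now consider a chunk $(j,j+\tau]$ lent by the node. Its surprise is
$s=\tau-\log(\Lambda_{j+\tau}/\Lambda_j)$. If $\tau>1$, the chunk lies in a
shell with $a^2/t=\tau/\beta$. Take $s_0=\tau$ in a left shell and $s_0=0$ in a
right shell. By (\ref{eq:phi})--(\ref{eq:det}),
\[
\Pr(|s-s_0|>2)\le6\phi(a)\le6A_1e^{-\tau/(\beta A_1)}\le2^{-\tau},
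\]
where the last step fixes $\beta$ in terms of $A_1$. This proves
(\ref{eq:tail}) for $2<u\le2\tau$, and the case $u\le2$ is trivial. For
$u>2\tau$, the event $|s-s_0|>u$ requires $s>u$. The message is the conditional
law of a variable with $2^\tau$ values, so
$\Pr(s>u)\le2^{\tau-u}\le2^{-u/2}$. If $\tau=1$ we take $s_0=0$, and the last
two cases cover all $u$. The induction is complete.

We can now prove the Proposition. Choose $c_1$ so that $\phi(w)\le\delta$ for
all classes and large $\ell$, which (\ref{eq:phi}) allows. The real and the
modified run differ only in the $n$ draws of $X_g$. By (\ref{eq:cover}) with
$j=0$, the total variation distance between the two versions of a draw has mean
at most $\delta$ in the modified run. Coupling the runs until the first
disagreement gives the bound $n\delta$.

To count the bits, write $N=I(y;O)+H(y|O)$ in the planted model, where $O$
collects all observations. These are independent given $y$, so
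$I(y;O)\le\sum_gI(y;O_g)$. Moreover
\[
I(y;O_g)=I(y;X_g|C_g,f_g)\le H(X|C)-H(X|C,Z)=I.
\]
We expand $H(y|O)$ by the chain rule, in the order in which the encoder fixes
the bits. Each bit is fixed in step (3) of exactly one node. At that time the
messages received by the node, and the bits it has lent, are functions of $O$
and of bits fixed earlier. For a non-terminal node, (\ref{eq:det}) with $j=2w$
shows that the whole input can then be guessed with error probability at most
$\delta$. By Fano's inequality, such a node contributes at most
$H_2(\delta)+2\rho\ell\delta$. A terminal node contributes at most
$2\rho\ell$. With (\ref{eq:terminal}) this gives (\ref{eq:rate}).
\hfill$\square$

For a memoryless source we may take $C$ empty, and let $X$ and $Z$ be blocks of
$\ell$ letters. Every gate then has its own independent random truth table. For
the unbiased binary source these are the gates of Ref.~\cite{cmz}, except that
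the tables consist of fair coin tosses and are not exactly balanced.

\emph{Correlated sources.} We turn to Theorem~1 for a general regular pair.
Consider all nonzero sums of matrices $T(x,z)$ over sets of pairs $(x,z)$. Let
$\kappa\ge2$ bound the ratio of any two entries, taken from the same sum or
from different ones. A \emph{pattern} is a specification of some of the letters
$x_a,z_a$. We need three standard consequences of positivity.

(a) A pattern on an interval corresponds to a product $G$ of such sums, and
any two entries of $G$ are within a factor $\kappa^2$. For two patterns $G,G'$
of positive probability and nonzero vectors $u,v\ge0$, the ratio $uGv/uG'v$ is
thus within a factor $\kappa^4$ of $\pi G\one/\pi G'\one$. So conditioning on
letters outside an interval changes conditional probabilities inside it by at
most a factor $\kappa^4$. In particular $I(x_1\dots x_m;z_1\dots z_m)$ is
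additive in $m$ up to a bounded error. Hence $\rho$ exists, and this
information equals $\rho m+O(1)$.

(b) Condition on any pattern, and possibly on a later hidden state. The hidden
states then form a Markov chain. Its transition probability from $i$ to $j$ is
proportional to $G_{ij}v_j$, where $G$ is one of the sums and $v\ge0$. It is
therefore at least $v_j/(\kappa\sum_{j'}v_{j'})$ for every $i$. Two copies can
thus be made to meet with probability at least $1/\kappa$ at each step, and to
agree afterwards. The same holds backwards. They fail to meet within $\ell$
steps with probability at most $\theta=(1-1/\kappa)^\ell$.

(c) For one block of $\ell$ letters, let $\iota_0=\log[P(x,z)/P(x)P(z)]$.
Replacing one pair of letters by another allowed pair changes $\iota_0$ by at
most $3\log\kappa$. Reveal the letters and hidden states one step at a time. By
(b), two continuations can be coupled so that they differ in at most $\kappa$
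positions on average. The Doob martingale of $\iota_0$ thus has increments
bounded by $3(\kappa+1)\log\kappa$. Azuma's inequality and (a) show that
$\iota_0$ satisfies (\ref{eq:hyp}).

Fix an integer $r$ with $(1-1/\kappa)^r\le2^{-2\rho-1}$. Put
$n_0=J=2^{\lfloor\eta\ell\rfloor}$, with a small constant $\eta>0$. We take $n$
\emph{segments} of the message, each made of $J$ blocks of $\ell$ letters. Each
segment is followed by one uncoded block, where the decoder outputs a fixed
letter. The period of the code is $M_0=n(J+1)\ell$.

Order the block positions $1,\dots,J$ by their residue modulo $r+1$, breaking
ties arbitrarily. We encode in $J$ rounds, one for each position, with new bits
and new tables in every round. A round applies the Proposition with one node
per segment. Here $X$ is the whole source segment, $Z$ is the reconstruction of
the current block, and $C$ consists of the blocks of that segment reconstructed
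in earlier rounds. The law of $(C,Z,X)$ is taken from (\ref{eq:pair}). By Bayes'
rule $\iota=\log[P(Z|C,X)/P(Z|C)]$, so (a) gives
$|\iota-\iota_0|\le8\log\kappa$. By (c), hypothesis (\ref{eq:hyp}) holds with
the same $A$ in all rounds.

The decoder cannot afford to read all of $C$. Let $C'$ be the part of $C$ lying
within $r$ blocks of the current one. We give each node one table for each value
of $C'$, with independent entries of law $P(Z|C')$. The encoder uses the table
selected by $C'$, and it still computes $L$ with the full context.

Both $P(Z|C)$ and $P(Z|C')$ are mixtures of the laws of $Z$ given $C'$ and the
hidden states at the two ends of the window of $2r+1$ blocks. (If the window
overhangs the segment, we extend the process by unobserved letters.) Changing
one end state at a time and using (b), we see that these laws are within total
variation distance $2\theta^r$ of each other. A selected table has at most
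$2^{2\rho\ell}$ entries. Its law is therefore within
$2^{2\rho\ell}\cdot2\theta^r\le2^{1-\ell}$ of the law assumed in the
Proposition.

Every block in $C'$ has a strictly smaller residue than the current block. A
chain of dependencies thus has at most $r$ steps, each of at most $r$ blocks.
Hence a reconstructed letter is a function of the inputs of at most $2r^2+1$
nodes. We obtain a $K$-gate code by choosing
\[
\ell=\left\lfloor\frac{K}{2\rho(2r^2+1)}\right\rfloor .
\]

By (b) and the uncoded blocks, the $n$ source segments are within total
variation distance $n\theta$ of independent ones. Each round adds at most
$n(\delta+2^{1-\ell})$ to the distance from independent copies of the pair. The
distortion, averaged over the tables, is therefore at most
\begin{equation}
D+\frac1{J+1}+n\theta+nJ(\delta+2^{1-\ell}).
\label{eq:dist}
\end{equation}
By the chain rule, the values of $I$ in the $J$ rounds add up to the mutual
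information of a segment. This is $\rho J\ell+O(1)$, which is at most
$\rho(J+1)\ell$ for large $\ell$. By (\ref{eq:rate}), the rate is at most
\begin{equation}
\rho+H_2(\delta)+2\rho\left[\delta+(t/n_0)^\alpha\right].
\label{eq:rate2}
\end{equation}
Since $n\le2J\le2^{\eta\ell+1}$, all error terms in (\ref{eq:dist}) and
(\ref{eq:rate2}) are exponentially small in $\ell$ when $\eta$ is small enough.

Some choice of the tables does at least as well as the average, and we fix it.
Each value $L_g(v)$ is a ratio of products of $J\ell$ matrices of bounded size,
so encoding costs $2^{O(\ell)}$ operations per letter. For a longer message we
repeat the code and leave fewer than $M_0=2^{O(\ell)}$ final letters uncoded.
This adds at most $M_0/M$ to the distortion, and Theorem~1 follows.
\hfill$\square$

\emph{Shannon's bound.} It remains to prove Theorem~2. Let $\mathcal H$ be the
entropy rate of the source. In each case we shall find $\lambda>0$ and a
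positive function $\omega$ such that $W(x|z)=\omega(x)2^{-\lambda d(x,z)}$
satisfies
\begin{equation}
\sum_xW(x|z)\le1,\quad R(D)=\mathcal H+\E\log\omega(x_1)-\lambda D .
\label{eq:dual}
\end{equation}
In case (i), an optimal test channel is a regular pair with $1\times1$
matrices, and (\ref{eq:dual}) is the classical dual formula for
$R(D)$~\cite{gallager}.

In case (ii) we follow Gray's method of inverting the backward
channel~\cite{gray}. The matrix $2^{-\lambda d(x,z)}$ tends to the identity as
$\lambda\to\infty$. For large $\lambda$, the equations $\sum_xW(x|z)=1$ thus
have a positive solution $\omega$, and $W$ is close to the identity. The linear
system
\[
T(x)=\sum_zW(x|z)V(z)
\]
then has a solution $V(z)$ close to $T(z)$, and hence with positive entries.
The matrices $T(x,z)=W(x|z)V(z)$ define a regular pair with the given source.

In this pair $x$ is obtained from $z$ through the memoryless channel $W$. So
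its information rate is the right side of the equality in (\ref{eq:dual}), with
$D$ the distortion of the pair. No reconstruction with distortion at most $D$
has a smaller rate, since Gibbs' inequality gives
\[
H(x_1\dots x_m|z_1\dots z_m)\le-\sum_a\E\log W(x_a|z_a).
\]
Thus $\rho=R(D)$. The distortion is positive, continuous in $\lambda$, and
tends to zero, so it covers an interval $(0,D_c)$. Also $\rho\to\mathcal H>0$,
so $\rho>0$ if $D_c$ is small enough.

To include a Markov chain with positive transition matrix $Q$, factor
$Q=Q_1Q_2$ into positive stochastic matrices. It suffices to take $Q_1$ close
to the identity and $Q_2=Q_1^{-1}Q$. Then $T(x)_{ij}=Q_2(i,x)Q_1(x,j)$
represents the chain.

In case (iii), let both $Q_1$ and $Q_2$ flip a bit with probability $p<1/2$,
where $q=2p(1-p)$. Let $W$ flip a bit with probability $D$. Then
\[
(1-2D)V(z)=(1-D)T(z)-D\,T(1-z).
\]
The off-diagonal entries on the right are $(1-2D)p(1-p)$. The diagonal ones are
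$(1-D)(1-p)^2-Dp^2$ and $(1-D)p^2-D(1-p)^2$. All are positive exactly when
$D<p^2/(1-q)$, which is the upper limit in (\ref{eq:gray}). The argument of case
(ii) applies, and $\rho=H_2(q)-H_2(D)>0$ because $D<p<q$.

The lower bound is a counting argument in the spirit of
Refs.~\cite{kudekar,mcw}. Consider any $K$-gate code, with rate $R>0$ and
distortion $D'$, and set
\[
\Phi(x)=2^{-N}\sum_y\prod_aW(x_a|z_a(y)).
\]
Since $\sum_x\Phi(x)\le1$, we have $\E\log\Phi\le-M\mathcal H$. At least half
of the bits feed at most $\Delta=2K/R$ gates each. Among them we can greedily
select $N/(2+2K\Delta)$ or more, no two of which share a gate. Start from the
word $y$ chosen by the encoder and flip any subset of the selected bits. Each
flip multiplies the product in $\Phi$ by at least $2^{-\lambda\Delta}$. Summing
over the subsets, taking logarithms and using (\ref{eq:dual}), we get
\[
R-R(D)+\lambda(D'-D)\ge
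\frac{R^2\log\left(1+2^{-2\lambda K/R}\right)}{2R+4K^2}.
\]
For $R=0$ the same argument holds with right side zero. Suppose that the code
has gap $\epsilon\le R(D)/(2\lambda)$. The right side is nonnegative, so
$R\ge R(D)/2$. It is also increasing in $R$. Hence $(1+\lambda)\epsilon$ is at
least its value at $R(D)/2$, which is $2^{-O(K)}$. This completes the proof of
Theorem~2. \hfill$\square$

\emph{Conclusions.} For the sources of Theorem~2, the best gap of a $K$-gate
code is $2^{-\Theta(K)}$, and random gates attain it with an encoder which is
linear in the message length. Equivalently, a gap $\epsilon$ needs
$\Theta(\log1/\epsilon)$ inputs per gate, while the block length and the time
per letter can be polynomial in $1/\epsilon$.

Our wiring is designed, so the proof says nothing about survey inspired
decimation on uniformly random graphs. We have not optimized the constants, and
polar codes remain faster per letter when the size of the gates does not
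matter. For correlated sources above $D_c$, Theorem~1 applies to every regular
pair, but such a pair need not be optimal. Whether the convergence to $R(D)$
remains exponential there is a question that we leave open.

\end{document}
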